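\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fe}{\mathfrak e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\title[On the $A_2$ criterion in inverse scattering]
{On the $A_2$ criterion in the inverse scattering problem for Jacobi
matrices with homogeneous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Volberg and Yuditskii proved that a Jacobi matrix of Szeg\H o class with
homogeneous spectrum is determined by its scattering data and has
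invertible operators $I+\mathcal H_{s_\pm}$ exactly when its spectral
density is a matrix $A_2$ weight. We give a simpler proof in the same
generality, including the construction of the scattering data. The matrix
weighted estimate for the Hilbert transform is derived from one
differential inequality for an explicit function. In the scattering part,
analyticity alone fixes the representation, and the spatial asymptotics
become a corollary.
\end{abstract}

\maketitle

\section*{Main results}

In [14] Volberg and Yuditskii built a scattering theory for Jacobi matrices
over an almost periodic background. Its central result is the $A_2$
criterion, Theorem 0.3 below. Versions for CMV matrices appeared in [8]
and [2].

Two parts of the original proof are long. The first extends the
Treil--Volberg theorem [12] to homogeneous sets, by means of area
integrals, a stopping height, the reverse H\"older inequality and the
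maximal theorem. A later route to such estimates is convex body domination
[5], which is available on spaces of homogeneous type [1]. We need none of
these tools: we compute the Laplacian of one function and apply Green's
formula. The closest earlier argument is the scalar one of Nazarov and
Treil [6]. The Laplacian of $\log\det$ of a matrix weight was used in [13],
the exponential factor is Uchiyama's device (see [7]), and the gaps of the
spectrum are handled by Doob's $h$-transform. The constant obtained is not
sharp.

The second long part ties the scattering data to the asymptotics of
eigenfunctions, through regularized Hankel operators and a duality for
their reproducing kernels. Here the data are identified by an argument with
inner functions, and the asymptotics are proved separately. We keep from
[14] the model space, the chain of subspaces in Lemma 1.2, the
factorization of the Weyl functions, and the ideas of Lemmas 3.1 and 4.1.
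Lemma 1.3 goes back to [9]. All of these are proved below. Besides
classical analysis, we quote only the facts (A)--(D) about Widom domains,
which are also the starting point of [14].

\medskip
Consider a bounded self-adjoint operator in $l^2(\Z)$,
$$
Je_n=p_ne_{n-1}+q_ne_n+p_{n+1}e_{n+1},\qquad p_n>0,
$$
and put $\Z_+=\{n\ge0\}$, $\Z_-=\{n<0\}$. The formula
$$
R(z)=\bigl[\la(J-z)^{-1}e_n,e_m\ra\bigr]_{m,n\in\{-1,0\}}
=\int\frac{d\sigma(x)}{x-z}
$$
defines a real symmetric matrix measure $\sigma$, which determines $J$. We
write $u\mapsto\hat u$ for the unitary map $l^2(\Z)\to L^2_{d\sigma}$ that
turns $J$ into multiplication by $x$ and sends $e_{-1},e_0$ to the
coordinate vectors of $\C^2$.

Throughout, $E\subset\mathbb R$ is compact and \emph{homogeneous}: for some
$\eta>0$ the sets $I_{x,\delta}=E\cap(x-\delta,x+\delta)$ satisfy
$|I_{x,\delta}|\ge\eta\delta$ whenever $x\in E$, $0<\delta\le1$. A
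\emph{weight} is an integrable, a.e.\ positive definite matrix function $W$
on $E$. Put $W(I)=\int_IW\,dx$. The \emph{condition $A_2$} says that
$W^{-1}$ is also integrable and
$$
\sup_{x\in E,\ 0<\delta\le1}\frac1{2\delta}
\bigl\|W(I_{x,\delta})^{1/2}\,W^{-1}(I_{x,\delta})^{1/2}\bigr\|<\infty .
$$

We next recall the Hardy spaces of $\Omega=\bar\C\setminus E$. For
$E=[-2,2]$ the objects below reduce to $z=\zeta+1/\zeta$, $\Gamma=\{1\}$,
$\E=\T$, $b=\zeta$, $A(\alpha)=H^2$ and $K^\alpha=1$.

Let $z:\D\to\Omega$ be the universal covering with $z(0)=\infty$,
$(\zeta z)(0)>0$. Let $\Gamma$ be its group, lifted to $SU(1,1)$, and
$\Gamma^*$ the compact group of characters. The Blaschke product $b$ with
zeros $\Gamma(0)$ and $b'(0)>0$ has a character $\mu$, and
$bz\in H^\infty$. A function $f$ is a \emph{form of character $\alpha$} if
$f\circ\gamma=\alpha(\gamma)(\gamma_{21}\zeta+\gamma_{22})f$ for all
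$\gamma\in\Gamma$. With the factor $(\gamma_{21}\zeta+\gamma_{22})^2$ it is
a \emph{$2$-form}. Let $\E\subset\T$ be the standard fundamental set,
symmetric under $t\mapsto\bar t$, and let $L^2=L^2(\E,dm)$,
$dm=|dt|/2\pi$. The forms of character $\alpha$ and of Smirnov class whose
boundary values lie in $L^2$ make up a closed subspace
$A(\alpha)\subset L^2$ with bounded point evaluations. Its normalized
reproducing kernel at the origin is $K^\alpha$. Put
$$
f_*(\zeta)=\overline{f(\bar\zeta)},\qquad f^\sharp(t)=\bar tf(\bar t).
$$
The first operation preserves $A(\alpha)$ and fixes $z$, $b$, $K^\alpha$.
The second is a unitary involution of $L^2$.

For homogeneous $E$ the domain $\Omega$ is of Widom type and satisfies the
Direct Cauchy Theorem [4], [11]. We use this through the following facts;
see [3], [10], [11].

\begin{itemize}
\item[(A)] Up to null sets, $z$ maps $\E_-=\E\cap\{\Im t<0\}$ bijectively
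onto $E$. On $\E_-$ one has $itz'=|z'|$ and $dx=2\pi|z'|\,dm$. If
$r\circ z$ is of bounded characteristic, its boundary values at $t\in\E_-$
and at $\bar t$ are $r(z(t)+i0)$ and $r(z(t)-i0)$.

\item[(B)] If $r$ is the Stieltjes transform of a nonzero positive measure
on $E$, then $r\circ z$ is a Blaschke product times an outer function
[11, Theorem D]. The same is true of $b'$ [10]. Consequently $b^2z'$ is
outer: it has no zeros or poles, and it equals $bb'/(r\circ z)$ when the
measure is the equilibrium one.

\item[(C)] If $f$ is a $2$-form of character $\mu$ and of Smirnov class,
integrable on $\E$, then $\frac1{2\pi i}\int_\E(f/b)\,dt=f(0)/b'(0)$.
Moreover, $L^2\ominus A(\alpha)^\sharp=A(\alpha^{-1})$.

\item[(D)] The function $\alpha\mapsto K^\alpha(0)$ is positive and
continuous. If $\beta_n\to1$ in $\Gamma^*$, there are $\xi_n\in H^\infty$
with $\xi_n\circ\gamma=\beta_n(\gamma)\xi_n$, $|\xi_n|\le1$ and
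$0\le\xi_n(0)\to1$.
\end{itemize}

The matrix $J$ is of \emph{Szeg\H o class} if its spectrum is $E$,
$d\sigma=\rho\,dx$, and $\log\det\rho(z(t))\in L^1(\T)$.

By \emph{scattering data} we mean a character $\alpha_+$ together with a
function $s_+$ on $\T$, the reflection coefficient, such that
$$
s_+\circ\gamma=\alpha_+^{-2}(\gamma)s_+,\quad
s_+(\bar t)=\overline{s_+(t)},\quad |s_+|\le1,\quad
\log(1-|s_+|^2)\in L^1(\T).
$$
As in [14], the character is fixed along with $s_+$. (All reflectionless
matrices with spectrum $E$ have $s_+=0$.) Let $s$ be the outer function
with $|s|^2=1-|s_+|^2$ and $s(0)>0$. Write its character as
$(\alpha_+\alpha_-)^{-1}$, and put $s_-=-\bar s_+s/\bar s$. Then
$(s_-,\alpha_-)$ are again scattering data, with the same $s$.

If $|\theta|\le1$ and $\theta(\bar t)=\overline{\theta(t)}$, then
$$
\la\varphi,\psi\ra_\theta=\la\varphi,\psi\ra+\la\theta\varphi,\psi^\sharp\ra
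$$
is a nonnegative Hermitian form on $L^2$. Let $L^2_{s_\pm}$ be the
completion of $L^2$ for $\theta=s_\pm$. The Hankel operators
$\mathcal H_{s_\pm}\varphi=P_{A(\alpha_\pm)}(s_\pm\varphi)^\sharp$ act in
$A(\alpha_\pm)$, and
\begin{equation}
\|\varphi\|_{s_\pm}^2=\la(I+\mathcal H_{s_\pm})\varphi,\varphi\ra,
\qquad\varphi\in A(\alpha_\pm).\tag{0.1}
\end{equation}
We check in the next section that $U\varphi=(\varphi^\sharp+s_+\varphi)/s$
is a unitary map of $L^2_{s_+}$ onto $L^2_{s_-}$.

\begin{claim}{Definition}
A scattering representation of $J$ consists of scattering data and unitary
maps $\F^\pm:l^2(\Z)\to L^2_{s_\pm}$ such that
\begin{equation}
\F^\pm J=z\F^\pm,\qquad\F^-=U\F^+,\qquad
s\F^\pm l^2(\Z_\pm)\subset A(\alpha_\mp^{-1}).\tag{0.2}
\end{equation}
\end{claim}

The next three theorems are due to Volberg and Yuditskii. Put
$\fe_n^\alpha=b^nK^{\alpha\mu^{-n}}$.

\begin{claim}{Theorem 0.1}
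A Jacobi matrix has a scattering representation if and only if it is of
Szeg\H o class. The data are unique, and $\F^\pm$ are unique up to a common
unimodular constant. For one choice of this constant, as $n\to+\infty$,
\begin{equation}
\|\F^+e_n-\fe_n^{\alpha_+}\|_{s_+}\to0,\qquad
\|\F^-e_{-n-1}-\fe_n^{\alpha_-}\|_{s_-}\to0.\tag{0.3}
\end{equation}
\end{claim}

In [14] the relations (0.3) are part of the definition. We prove them to
show that the two definitions give the same data, and we make no other use
of them.

Let $N_n^\pm$ be the closure of $b^nA(\alpha_\pm\mu^{-n})$ in
$L^2_{s_\pm}$, and let $\kappa_n^\pm$ be the norm on $N_n^\pm$ of the
functional $\ell_n(\varphi)=(b^{-n}\varphi)(0)$. In the notation of [14],
$\kappa_n^\pm=K^{\alpha_\pm\mu^{-n}}_{s_\pm b^{2n}}(0)$.

\begin{claim}{Theorem 0.2}
Any scattering data belong to some matrix of Szeg\H o class. There is only
one such matrix if and only if
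\begin{equation}
s(0)\,\kappa_n^+\,\kappa_{-n-1}^-=b'(0)\quad\text{for } n=-1,0.\tag{0.4}
\end{equation}
\end{claim}

\begin{claim}{Theorem 0.3}
For a matrix $J$ of Szeg\H o class with homogeneous spectrum $E$, the
following are equivalent.
\begin{itemize}
\item[1.] The density $\rho$ is an $A_2$ weight on $E$.
\item[2.] No other matrix of Szeg\H o class has the scattering data of $J$,
and both operators $I+\mathcal H_{s_\pm}$ are invertible.
\end{itemize}
\end{claim}

Theorem 0.3 is the combination of Theorems 3.1 and 4.1.

\section*{The model space and its Hardy subspaces}

Fix scattering data. For any measurable $\varphi$ on $\E$, direct
substitution gives
\begin{gather}
s\varphi=(U\varphi)^\sharp+s_-U\varphi,\notag\\
|s|^2\bigl(|\varphi|^2+|U\varphi|^2\bigr)
=|\varphi|^2+|\varphi^\sharp|^2
+2\Re\bigl(s_+\varphi\overline{\varphi^\sharp}\bigr).\tag{1.1}
\end{gather}
The function (1.1) is \emph{even}, that is, invariant under
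$t\mapsto\bar t$. Also, $U$ commutes with multiplication by even functions,
such as $z$. We may identify $L^2_{s_+}$ with the space of measurable
$\varphi$ for which
\begin{equation}
\|\varphi\|_{s_+}^2=\tfrac12\bigl(\|s\varphi\|^2+\|sU\varphi\|^2\bigr)
<\infty.\tag{1.2}
\end{equation}
Indeed, this space is complete, and truncation to the sets
$\{|s|>\delta\}$ shows that $L^2$ is dense in it. It follows that $U$ is
unitary and that $U^{-1}$ is the analogous map for $s_-$. Thus the
reflection $e_n\mapsto e_{-n-1}$ interchanges the signs $\pm$ in all our
statements. By continuity,
\begin{equation}
\la\varphi,\psi\ra_{s_+}=\la sU\varphi,\psi^\sharp\ra,\qquad
\varphi\in L^2_{s_+},\ \psi\in L^2.\tag{1.3}
\end{equation}

Given a scattering representation, we write
$$
f_n=\F^+e_n,\qquad g_n=\F^-e_n,\qquad
\Theta=\begin{bmatrix}f_{-1}&f_0\\ g_{-1}&g_0\end{bmatrix}.
$$
Both $f=(f_n)$ and $g=(g_n)$ solve
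\begin{equation}
p_ny_{n-1}+q_ny_n+p_{n+1}y_{n+1}=zy_n.\tag{1.4}
\end{equation}

\begin{claim}{Lemma 1.1}
In any scattering representation, $f_n$ and $g_n$ extend to $\D$ as
meromorphic forms of characters $\alpha_+$ and $\alpha_-$, and $b\Theta$ is
of Smirnov class. The sequence $f(\zeta)$ is square summable at $+\infty$,
and $g(\zeta)$ at $-\infty$. The matrix $J$ is of Szeg\H o class, and
\begin{equation}
2\pi|z'|\,\rho(z)=|s|^2\,\Theta^*\Theta\quad\text{a.e.\ on }\T.\tag{1.5}
\end{equation}
\end{claim}

\begin{proof}
Since $s$ is outer, (0.2) shows that $f_0,f_1,g_{-1},g_{-2}$ are forms of
Smirnov class with the stated characters. The first assertion now follows
from (1.4) and $bz\in H^\infty$. The second holds because
$u\mapsto(s\F^\pm u)(\zeta)$ is a bounded functional on $l^2(\Z_\pm)$.

By (1.2) and evenness, for every Borel set $S$,
$$
\sigma(S)=\int_{\E_-\cap z^{-1}(S)}|s|^2\,\Theta^*\Theta\,dm .
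$$
With (A) this gives $d\sigma=\rho\,dx$ and (1.5) on $\E_-$. Evenness and
automorphy extend (1.5) to $\T$. If $\det\Theta$ vanished identically,
$f(\zeta)$ and $g(\zeta)$ would be proportional, and $J$ would have nonreal
eigenvalues. Hence $s$, $z'$ and $\det\Theta$ are nonzero functions of
bounded characteristic, and $\log\det\rho(z)\in L^1(\T)$. In particular
$\rho>0$ a.e.\ on $E$, so the spectrum is $E$.
\end{proof}

\begin{claim}{Lemma 1.2}
For any scattering data there is a Jacobi matrix $J^+$ that has a
representation with these data in which $\{f_k\}_{k\ge n}$ is a basis of
$N_n^+$ for every $n$. Likewise there is $J^-$ for which
$\{g_{-k-1}\}_{k\ge n}$ is a basis of $N_n^-$.
\end{claim}

\begin{proof}
By (1.2), multiplication by $s$ maps $N_n^+$ continuously into
$b^nA(\alpha_-^{-1}\mu^{-n})$. So $\ell_n$ is bounded on $N_n^+$, it
vanishes on $N_{n+1}^+$, and $\bigcap N_n^+=\{0\}$. From
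$A(\alpha)=\C K^\alpha\oplus bA(\alpha\mu^{-1})$ we get
$N_n^+=\C\fe_n^{\alpha_+}+N_{n+1}^+$. Hence $N_n^+\ominus N_{n+1}^+$ is
spanned by a unit vector $f_n$ with $\ell_n(f_n)>0$.

By (1.3) and (C),
\begin{equation}
\varphi\perp N_n^+\ \Longrightarrow\
sU\varphi\in b^{-n}A(\alpha_+^{-1}\mu^n).\tag{1.6}
\end{equation}
Letting $n\to-\infty$, we see that only $\varphi=0$ is orthogonal to all
$N_n^+$. So $\{f_n\}$ is an orthonormal basis of $L^2_{s_+}$.

Multiplication by $z$ is bounded and self-adjoint, and it maps $N_n^+$ into
$N_{n-1}^+$. Its matrix $J^+$ in this basis is therefore tridiagonal.
Applying $\ell_{n-1}$ to $zf_n$ gives
$p_n\ell_{n-1}(f_{n-1})=(bz)(0)\ell_n(f_n)$, so $p_n>0$. Put $\F^+e_n=f_n$
and $\F^-=U\F^+$. The inclusion in (0.2) for $\F^+$ was noted at the start,
and that for $\F^-$ is (1.6) with $n=0$. Reflection gives $J^-$.
\end{proof}

The next lemma is needed only for (0.3).

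\begin{claim}{Lemma 1.3}
If $\theta\in L^\infty(\E)$ and the sequence $h_n$ is bounded in
$A(\alpha)$, then $\la\theta h_n,(\fe_n^\alpha)^\sharp\ra\to0$ as
$n\to+\infty$.
\end{claim}

\begin{proof}
It suffices to consider a subsequence along which $\alpha_n=\alpha\mu^{-n}$
tends to some $\beta$. Take $\xi_n$ from (D) with characters
$\alpha_n\beta^{-1}$. Then
$$
\|K^{\alpha_n}-\xi_nK^\beta\|^2
\le2-2\xi_n(0)K^\beta(0)/K^{\alpha_n}(0)\to0 .
$$
So the scalar product equals
$\int_\E(t\theta K^\beta)(b^n\xi_nh_n)\,dm+o(1)$. The forms $b^n\xi_nh_n$
are bounded in the fixed space $A(\alpha^2\beta^{-1})$ and tend to zero at
each point of $\D$. Hence they tend to zero weakly.
\end{proof}

\section*{From the spectral density to the scattering data}

By Lemma 1.1, only matrices of Szeg\H o class have a representation. Let
$J$ be of this class.

\begin{proof}[Proof of Theorem 0.1, existence]
Let $J_\pm$ be the compressions of $J$ to $l^2(\Z_\pm)$, and put
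$r_+=\la(J_+-z)^{-1}e_0,e_0\ra$, $r_-=\la(J_--z)^{-1}e_{-1},e_{-1}\ra$. Then
$$
R^{-1}=\begin{bmatrix}1/r_-&p_0\\p_0&1/r_+\end{bmatrix}.
$$
We regard these as functions of $\zeta$. By (B) and polarization, the
entries of $R$ are of Smirnov class, so $r_\pm$ are of bounded
characteristic. Computing $\det\Im R^{-1}$ on $\T$ gives
$$
\frac{|\Im r_-|}{|r_-|}\cdot\frac{|\Im r_+|}{|r_+|}
=\frac{\pi^2|r_-r_+|\det\rho}{|\det R|^2}.
$$
Both factors on the left are at most $1$, and the right side has an
integrable logarithm. Hence $\log|\Im r_\pm|\in L^1(\T)$.

\smallskip
\emph{The solutions $f$ and $g$.} The function $-p_0r_+/b$ is finite and
positive at $0$. Write it as an outer function times $I_0/I_1$, where
$I_0,I_1$ are coprime inner functions and $I_1(0)>0$. Let $h$ be the outer
function with $h(0)>0$ and $2p_0^2|h|^2|\Im r_+|=|z'|$ on $\T$. Define a
solution $f$ of (1.4) by
$$
f_{-1}=I_1h/b,\qquad f_0=-p_0r_+f_{-1}.
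$$
Then $bf_{-1}$ and $bf_0$ are of Smirnov class and have no common inner
divisor. By uniqueness of the inner--outer factorization, all $f_n$ are
forms of one character $\alpha_+$, and $(f_n)_*=f_n$. For $n\ge0$,
$$
f_n=-p_0f_{-1}\la(J_+-z)^{-1}e_0,e_n\ra .
$$
So $f$ is square summable at $+\infty$ for nonreal $z$, and
$f_n\sim p_0\cdots p_nz^{-n-1}f_{-1}$ as $\zeta\to0$. Together with (1.4),
this shows that for every $n\in\Z$ the function $b^{-n}f_n$ is of Smirnov
class and positive at $0$.

The reflected construction gives a solution $g$ of some character
$\alpha_-$, square summable at $-\infty$, with $b^{n+1}g_n$ of Smirnov
class and positive at $0$. Form $\Theta$ from $f$ and $g$ as before.

On $\T$, the sequences $f^\sharp=\overline{tf}$ and
$g^\sharp=\overline{tg}$ also solve (1.4). They are forms of characters
$\alpha_+^{-1}$ and $\alpha_-^{-1}$. Write $[v,w]=p_0(v_{-1}w_0-v_0w_{-1})$
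for the Wronskian. On $\E_-$ we have
$[f,f^\sharp]=2i\bar tp_0^2|h|^2\Im r_+=i\bar t|z'|$, and similarly for
$g$. By (A), symmetry and automorphy,
\begin{equation}
[f,f^\sharp]=[g^\sharp,g]=-z'\quad\text{a.e.\ on }\T.\tag{2.1}
\end{equation}

\emph{The data.} Put $D=[f,g]$ and $s=-z'/D$. The function $b^2D$ is of
Smirnov class and positive at $0$, so $s(0)>0$. The usual formula for the
resolvent reads
\begin{equation}
\la(J-z)^{-1}e_n,e_m\ra=-\frac{g_mf_n}D=\frac{s\,g_mf_n}{z'},
\qquad m\le n.\tag{2.2}
\end{equation}
The four quotients $f_ig_j/D$, $i,j\in\{-1,0\}$, are of Smirnov class:
three are entries of $-R$, and $f_{-1}g_0/D=1/p_0+f_0g_{-1}/D$. So the
inner factor of $b^2D$ divides all four products $(bf_i)(bg_j)$. These have
no common inner divisor. Hence $b^2D$ is outer, and by (B) so is $s$.

Expand $f^\sharp$ and $g^\sharp$ in the basis $f,g$. By (2.1), the
expansions have the form
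\begin{equation}
f^\sharp=sg-s_+f,\qquad g^\sharp=sf-s_-g.\tag{2.3}
\end{equation}
This defines functions $s_\pm$ of characters $\alpha_\pm^{-2}$. The matrix
$$
\Sigma=\begin{bmatrix}-s_+&s\\s&-s_-\end{bmatrix}
=\bar t\,\bar\Theta\,\Theta^{-1}
$$
is symmetric and satisfies $\bar\Sigma\Sigma=I$, so it is unitary. Thus
$|s|^2+|s_\pm|^2=1$ and $s\bar s_-+\bar ss_+=0$. Also
$\Sigma(\bar t)=\overline{\Sigma(t)}$. So $(s_+,\alpha_+)$ are scattering
data, $s,s_-,\alpha_-$ are the objects associated with them, and
$Uf_n=g_n$.

\smallskip
\emph{The transforms.} On $\E_-$ we have $\overline{z'}=-t^2z'$.
Subtracting from (2.2) its complex conjugate, we get for $-1\le m\le n\le0$
$$
2\pi iz'\rho_{mn}=s\,g_mf_n+\bar s\,g_m^\sharp f_n^\sharp
=|s|^2\bigl(f_m^\sharp f_n+g_m^\sharp g_n\bigr).
$$
In the last step we substituted $g_m=\bar sf_m^\sharp-\bar s_-g_m^\sharp$
and $f_n^\sharp=sg_n-s_+f_n$. Multiplication by $t$ gives (1.5). Define
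$$
(\F^+u)(t)=\begin{bmatrix}f_{-1}(t)&f_0(t)\end{bmatrix}\hat u(z(t)),
\qquad\F^-=U\F^+.
$$
By (1.2), (1.5) and (A), $\F^+$ is an isometry, and it carries $J$ to
multiplication by $z$. It is onto. Indeed, given $\varphi\in L^2_{s_+}$,
the equations $\F^+u=\varphi$ at $t$ and at $\bar t$ can be solved for
$\hat u(z(t))$ by (2.1), and the same norm identity shows that
$\hat u\in L^2_{d\sigma}$.

Finally, $\F^+e_n=f_n$ by (1.4). For $n\ge0$, the function $sf_n$ is a form
of character $\alpha_-^{-1}$ and of Smirnov class, and it lies in $L^2$ by
(1.2). This gives the inclusion in (0.2) for $\F^+$. The argument for
$\F^-$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem 0.1, uniqueness]
Mark a second representation of $J$ with tildes. Two solutions of (1.4)
that are square summable at the same end have zero Wronskian. So Lemma 1.1
gives $\tilde f=af$ and $\tilde g=cg$, where $a,c$ are
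character-automorphic functions of bounded characteristic. The products
$a\,bf_{-1}$ and $a\,bf_0$ are of Smirnov class, while $bf_{-1}$ and $bf_0$
have no common inner divisor. Hence $a$ is of Smirnov class, and likewise
$c$.

Since $\Theta$ is invertible, (1.5) gives $|\tilde sa|=|\tilde sc|=|s|$ on
$\T$. Comparing $\tilde f^\sharp=\tilde s\tilde g-\tilde s_+\tilde f$ with
(2.3), we get on $\E$
$$
a(\bar t)\,s=c\,\tilde s,\qquad a(\bar t)\,s_+=a\,\tilde s_+ .
$$
The first equality gives $|a|=1$ on $\E$, hence on $\T$. Therefore
$|\tilde s|=|s|$, so $\tilde s=s$, and $a,c$ are inner. That equality now
reads $a_*c=1$. Thus $a=c$ is a unimodular constant,
$\tilde\alpha_+=\alpha_+$ and $\tilde s_+=s_+$.
\end{proof}

From now on we use the representation built in the existence part.

\begin{claim}{Lemma 2.1}
For all $n\in\Z$ we have $s(0)\,\ell_n(f_n)\,\ell_{-n-1}(g_n)=b'(0)$, and
$$
\la\psi,f_n\ra_{s_+}=\ell_n(\psi)/\ell_n(f_n),\qquad\psi\in N_n^+ .
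$$
\end{claim}

\begin{proof}
By (2.2), $sg_nf_n\sim-z'/z\sim1/\zeta$ as $\zeta\to0$. This is the first
identity. For $\psi\in b^nA(\alpha_+\mu^{-n})$, (1.3) and (C) give
$$
\la f_n,\psi\ra_{s_+}=\frac1{2\pi i}\int_\E sg_n\psi_*\,dt
=\frac{s(0)\,\ell_{-n-1}(g_n)}{b'(0)}\,\overline{\ell_n(\psi)} .
$$
The second identity follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem 0.1, asymptotics]
By reflection it is enough to treat $f_n$. Put
$c_n=K^{\alpha_+\mu^{-n}}(0)/\ell_n(f_n)>0$. Lemmas 1.3 and 2.1 give
$$
\|f_n-\fe_n^{\alpha_+}\|_{s_+}^2=2-2c_n+o(1),
$$
so we need $\liminf c_n\ge1$.

For $0<\delta<1$, let $w$ be the outer function with
$|w|=\min(1,|s|/\delta)$ and $w(0)>0$. Let $\beta$ be its character, and
put $\theta=s_+\bar w/w$. For $n\ge0$ the forms $wf_n$ lie in
$b^nA(\alpha_+\beta\mu^{-n})$. Since $|w|$ is even, (1.2) gives
$$
\|wf_n\|\le\sqrt2/\delta,\qquad
\|wf_n\|_\theta=\bigl\||w|f_n\bigr\|_{s_+}\le1 .
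$$
By Lemma 1.3 and the Cauchy--Schwarz inequality,
$$
\frac{w(0)\,\ell_n(f_n)}{K^{\alpha_+\beta\mu^{-n}}(0)}
=\la wf_n,\fe_n^{\alpha_+\beta}\ra
=\la wf_n,\fe_n^{\alpha_+\beta}\ra_\theta+o(1)
$$
is at most $\|\fe_n^{\alpha_+\beta}\|_\theta+o(1)=1+o(1)$. Hence
$$
\liminf c_n\ge w(0)\min_{\alpha\in\Gamma^*}
\frac{K^\alpha(0)}{K^{\alpha\beta}(0)} .
$$
As $\delta\to0$, dominated convergence gives $w\to1$ in $\D$, and so
$\beta\to1$. By (D) the right side tends to $1$.
\end{proof}

\begin{proof}[Proof of Theorem 0.2]
Existence follows from Lemmas 1.2 and 1.1. Let $J$ be any matrix with the
given data. By Lemma 2.1, $\kappa_n^+\le\ell_n(f_n)$, with equality exactly
when $f_n\in N_n^+$. In that case $f_n$ is the vector representing the
functional $\ell_n/\kappa_n^+$ on $N_n^+$, so it depends only on the data.
The same applies to $g_n$. By the first identity of Lemma 2.1, (0.4) is
therefore equivalent to
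\begin{equation}
f_n\in N_n^+\quad\text{and}\quad g_n\in N_{-n-1}^-
\qquad\text{for }n=-1,0.\tag{2.4}
\end{equation}
If (0.4) holds, the data thus determine $\Theta$, then $\rho$ by (1.5), and
then $J$. Conversely, uniqueness gives $J=J^+=J^-$, and (2.4) follows from
Lemma 1.2.
\end{proof}

\section*{The Hilbert transform and the operators $I+\mathcal H_{s_\pm}$}

For an integrable vector function $v$ on $E$ put
$$
(\mathfrak Hv)(\lambda)=\int_E\frac{v(x)\,dx}{x-\lambda},\qquad
(T_\pm v)(x)=(\mathfrak Hv)(x\pm i0).
$$
Then $T_+v-T_-v=2\pi iv$. For a weight $W$, the space $L^2(W^{-1})$ with the
norm $\|v\|_{W^{-1}}^2=\int_Ev^*W^{-1}v\,dx$ embeds continuously in $L^1$.
By Kolmogorov's theorem, $T_\pm$ turn convergence in $L^1$ into convergence
in measure. So, by Fatou's lemma, boundedness of $T_\pm$ in $L^2(W^{-1})$
may be checked on any dense set.

\begin{claim}{Lemma 3.1}
Let $J$ be of Szeg\H o class, and let $u=u_-+u_+$ with finitely supported
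$u_\pm\in l^2(\Z_\pm)$. Then, infinite values being allowed,
$$
\|T_+(\rho\hat u)\|_{\rho^{-1}}^2+\|T_-(\rho\hat u)\|_{\rho^{-1}}^2
=4\pi^2\bigl(\|\F^-u_-\|^2+\|\F^+u_+\|^2\bigr).
$$
\end{claim}

\begin{proof}
The components of $\mathfrak H(\rho\hat u)(z)$ are
$\la(J-z)^{-1}u,e_m\ra$, $m=-1,0$. So (2.2) gives
$$
\mathfrak H(\rho\hat u)(z)=\frac s{z'}\,\Theta^{T}
\begin{bmatrix}\F^-u_-\\ \F^+u_+\end{bmatrix}.
$$
Since $\rho$ is symmetric, (1.5) can be written as
$2\pi|z'|\rho=|s|^2\Theta^T(\Theta^T)^*$. Hence on $\E$
$$
\mathfrak H(\rho\hat u)^*\rho^{-1}\,\mathfrak H(\rho\hat u)
=\frac{2\pi}{|z'|}\bigl(|\F^-u_-|^2+|\F^+u_+|^2\bigr).
$$
Integrate against $2\pi|z'|\,dm$ and use (A).
\end{proof}

\begin{claim}{Theorem 3.1}
Statement 2 of Theorem 0.3 holds if and only if $T_+$ is bounded in
$L^2(\rho^{-1})$.
\end{claim}

\begin{proof}
The functions $\rho\hat u$ of Lemma 3.1 are dense in $L^2(\rho^{-1})$, and
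$\|\rho\hat u\|_{\rho^{-1}}=\|u\|$. So $T_+$ is bounded if and only if, for
both signs,
\begin{equation}
\|\F^\pm u\|\le C\|u\|\quad
\text{for finitely supported }u\in l^2(\Z_\pm).\tag{3.1}
\end{equation}

First, (3.1) implies uniqueness. Indeed, by (3.1) and (1.4) all $f_n,g_n$
lie in $L^2$. Then $b^{-n}f_n\in A(\alpha_+\mu^{-n})$ and
$b^{n+1}g_n\in A(\alpha_-\mu^{n+1})$, so (2.4) holds.

Now assume uniqueness. Then $J=J^+=J^-$, and so
$\F^\pm l^2(\Z_\pm)=N_0^\pm$. Thus (3.1) says that
$\|\varphi\|\le C\|\varphi\|_{s_\pm}$ on a dense subset of $N_0^\pm$. By
Fatou's lemma, such an inequality extends from any dense subset to all of
$N_0^\pm$. So (3.1) is equivalent to the same inequality on
$A(\alpha_\pm)$. By (0.1), this is the invertibility of the nonnegative
operators $I+\mathcal H_{s_\pm}$.
\end{proof}

\section*{Matrix $A_2$ and Green's formula on homogeneous sets}

In this section $W$ is any $d\times d$ weight on $E$, and $V=W^{-1}$.

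\begin{claim}{Theorem 4.1}
The operator $T_+$ is bounded in $L^2(W^{-1})$ if and only if $W$ satisfies
condition $A_2$.
\end{claim}

\begin{proof}[Proof of necessity]
Let $I=I_{x_0,\delta}$, $\xi\in\C^d$ and $v=\chi_IW\xi$. The familiar
commutator identity gives
$$
T_+\bigl((x-x_0)v\bigr)-(x-x_0)T_+v=\int_Ev\,dx=W(I)\xi .
$$
Restrict it to $I$ and take norms in $L^2(W^{-1})$. Since $W(I)$ is
invertible, we find that $V$ is integrable on $I$, and
$$
\bigl|V(I)^{1/2}W(I)\xi\bigr|
\le2\delta\,\|T_+\|\,\bigl|W(I)^{1/2}\xi\bigr| .
$$
This is condition $A_2$.
\end{proof}

For $\lambda=x+iy$ in the upper half-plane $\C_+$ put
$$
\cP v(\lambda)=\frac1\pi\int_E\frac{y\,v(\tau)}{|\tau-\lambda|^2}\,d\tau,
\qquad\omega=\cP1\in(0,1),\qquad
\la v\ra_\lambda=\frac{\cP v(\lambda)}{\omega(\lambda)} .
$$
For this average, as for the average over any probability measure,
\begin{equation}
\la v\ra^*\la W\ra^{-1}\la v\ra\le\la v^*Vv\ra,\qquad
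\la W\ra^{-1}\le\la V\ra .\tag{4.1}
\end{equation}
To get the first inequality, average $2\Re\xi^*v-\xi^*W\xi\le v^*Vv$ and
take $\xi=\la W\ra^{-1}\la v\ra$. The second is the case of constant $v$.

\begin{claim}{Lemma 4.1}
If $W$ satisfies $A_2$, there is $Q<\infty$ such that
\begin{equation}
\la W\ra_\lambda\le Q\,\la V\ra_\lambda^{-1}
\quad\text{for all }\lambda\in\C_+.\tag{4.2}
\end{equation}
\end{claim}

\begin{proof}
Constants here depend only on $E$ and $W$. Let $x_0$ be a point of $E$
nearest to $\lambda$. Put $r=|\lambda-x_0|$ and $I_\delta=I_{x_0,\delta}$.
If $r\ge1$, the values of $|\tau-\lambda|$ on $E$ are comparable, so both
averages are bounded and (4.2) holds. Let $r<1$.

Put $k=4/\eta$. If $k\delta\le1$, the set $S=I_{k\delta}\setminus I_\delta$
has measure at least $2\delta$. By (4.1) and $A_2$,
$$
V(I_{k\delta})-V(I_\delta)=V(S)\ge|S|^2W(S)^{-1}
\ge4\delta^2W(I_{k\delta})^{-1}\ge c\,V(I_{k\delta}).
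$$
Iteration gives $V(I_r)\le C(r/\delta)^\epsilon V(I_\delta)$ for
$r\le\delta\le1$, with some $\epsilon\in(0,1)$. Using $A_2$ again, we
obtain
$$
W(I_\delta)\le C\delta^2V(I_\delta)^{-1}
\le C\delta^{2-\epsilon}r^\epsilon\,V(I_r)^{-1}.
$$
The final bound for $W(I_\delta)$ persists for $\delta>1$, because
$W(E)\le CV(E)^{-1}\le CV(I_1)^{-1}$.

For $\tau\in E$ we have $2|\tau-\lambda|\ge\max(r,|\tau-x_0|)$, while
$|\tau-\lambda|\le2r$ on $I_r$. Therefore
$$
\int_E\frac{W\,d\tau}{|\tau-\lambda|^2}
\le8\int_r^\infty W(I_\delta)\frac{d\delta}{\delta^3}\le CV(I_r)^{-1},
\qquad
\int_E\frac{d\tau}{|\tau-\lambda|^2}\ge\frac\eta{4r}.
$$
So $\la W\ra_\lambda\le CrV(I_r)^{-1}$. Interchanging $W$ and $V$ and then
using (4.1), we also have
$\la V\ra_\lambda\le CrW(I_r)^{-1}\le Cr^{-1}V(I_r)$. These two bounds give
(4.2).
\end{proof}

The following lemma is the main step.

\begin{claim}{Lemma 4.2}
If $W,V$ are integrable and satisfy (4.2), then for every bounded
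$v:E\to\C^d$
$$
\int_{\C_+}\bigl|\la W\ra^{-1/2}\,\nabla\cP v\bigr|^2\,y\,dx\,dy
\le15\,e^3Q^{3d}\,\|v\|_{W^{-1}}^2 .
$$
\end{claim}

\begin{proof}
Put $M=\la W\ra$, $F=\la v\ra$, and
$$
B=F^*M^{-1}F,\qquad u=\log\det M+\log\det\la V\ra+1-\omega,\qquad
\Psi=(4+e^{-3u})B .
$$
By (4.1) and (4.2),
\begin{equation}
0\le u\le1+d\log Q,\qquad0\le\omega\Psi\le5\,\cP(v^*Vv).\tag{4.3}
\end{equation}
We claim that
\begin{equation}
|M^{-1/2}\nabla\cP v|^2\le3e^{3u}\,\Delta(\omega\Psi).\tag{4.4}
\end{equation}

The operator
$$
\cL\phi=\omega^{-1}\Delta(\omega\phi)
=\Delta\phi+2\omega^{-1}\nabla\omega\cdot\nabla\phi
$$
annihilates every average $\la\cdot\ra_\lambda$. So, by the chain rule, for
a smooth function $\Phi$ of $M$ and $F$,
$$
\cL\,\Phi(M,F)=\sum_{j=1}^2\frac{d^2}{d\tau^2}\Big|_{\tau=0}
\Phi(M+\tau\partial_jM,\ F+\tau\partial_jF),
$$
where $\partial_1=\partial_x$, $\partial_2=\partial_y$. Set
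$$
a=M^{-1/2}F,\qquad X_j=M^{-1/2}(\partial_jM)M^{-1/2},\qquad
Y_j=M^{-1/2}\partial_jF-X_ja,
$$
and $|X|^2=\sum\operatorname{tr}X_j^2$, $|Y|^2=\sum|Y_j|^2$. Note that
$|a|^2=B$. Along the $j$-th line above, $\log\det M$ increases by
$\log\det(I+\tau X_j)$, and $B$ becomes
$$
a^*(I+\tau X_j)a+2\tau\Re a^*Y_j+\tau^2\,Y_j^*(I+\tau X_j)^{-1}Y_j .
$$
Consequently $\cL\log\det M=-|X|^2$, and in the same way
$\cL\log\det\la V\ra\le0$. Also $\cL\omega=2|\nabla\omega|^2/\omega$ and
$\partial_jB=a^*X_ja+2\Re a^*Y_j$. We obtain
$$
-\cL u\ge|X|^2+\frac{2|\nabla\omega|^2}\omega,\qquad\cL B=2|Y|^2,\qquad
|\nabla B|^2\le B\bigl(2B|X|^2+8|Y|^2\bigr).
$$
The last inequality gives
$6\nabla u\cdot\nabla B\le9B|\nabla u|^2+2B|X|^2+8|Y|^2$. Hence
\begin{align*}
\cL(e^{-3u}B)
&=e^{-3u}\bigl(\cL B-6\nabla u\cdot\nabla B+9B|\nabla u|^2-3B\cL u\bigr)\\
&\ge e^{-3u}\bigl(-6|Y|^2+B|X|^2+6B|\nabla\omega|^2/\omega\bigr).
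\end{align*}
Add $4\cL B=8|Y|^2\ge8e^{-3u}|Y|^2$ and multiply by $\omega e^{3u}$:
$$
e^{3u}\Delta(\omega\Psi)\ge\omega|Y|^2+\omega B|X|^2+B|\nabla\omega|^2 .
$$
On the other hand, $\cP v=\omega F$, so
$$
M^{-1/2}\partial_j\cP v=\omega Y_j+\omega X_ja+(\partial_j\omega)a .
$$
Since $\omega\le1$, (4.4) follows.

By (4.3) and (4.4), $\omega\Psi$ is a nonnegative subharmonic function with
the harmonic majorant $5\cP(v^*Vv)$. Green's formula, in the form of the
Riesz decomposition, gives for $H>0$
$$
\frac1{2\pi}\int_{\C_+}\log\Bigl|\frac{\lambda+iH}{\lambda-iH}\Bigr|\,
\Delta(\omega\Psi)\,dx\,dy\le5\,\cP(v^*Vv)(iH)
\le\frac5{\pi H}\|v\|_{W^{-1}}^2 .
$$
As $H\to\infty$, the logarithm is asymptotic to $2y/H$. So Fatou's lemma
gives $\int y\,\Delta(\omega\Psi)\,dx\,dy\le5\|v\|_{W^{-1}}^2$. Combine
this with (4.4) and $e^{3u}\le e^3Q^{3d}$.
\end{proof}

\begin{proof}[Proof of sufficiency]
By Lemma 4.1, (4.2) holds. It means that
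$\|\la W\ra^{1/2}\la V\ra^{1/2}\|^2\le Q$, so it is symmetric in $W$ and
$V$.

Let $v,w$ be bounded on $E$ and zero elsewhere. We have $T_+v=2\pi iP_+v$,
where $P_+$ is the Riesz projection of $L^2(\mathbb R)$, and
$(P_+v)'=\partial_\lambda\cP v$ in $\C_+$. The unweighted Littlewood--Paley
identity gives
\begin{align*}
\Bigl|\int_Ew^*P_+v\,dx\Bigr|
&=4\Bigl|\int_{\C_+}(\partial_\lambda\cP w)^*(\partial_\lambda\cP v)\,
y\,dx\,dy\Bigr|\\
&\le2Q^{1/2}\int_{\C_+}\bigl|\la V\ra^{-1/2}\nabla\cP w\bigr|\,
\bigl|\la W\ra^{-1/2}\nabla\cP v\bigr|\,y\,dx\,dy .
\end{align*}
By the Cauchy--Schwarz inequality and Lemma 4.2, applied to $W$ and to $V$,
this is at most $C\|v\|_{W^{-1}}\|w\|_{V^{-1}}$ with
$C=30e^3Q^{3d+1/2}$.

Take $w=VP_+v$ on the part of $E$ where $|VP_+v|\le N$, and $w=0$
elsewhere. Letting $N\to\infty$, we get
$\|P_+v\|_{W^{-1}}\le C\|v\|_{W^{-1}}$. Bounded functions are dense in
$L^2(W^{-1})$, so $T_+$ is bounded.
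\end{proof}

Theorem 4.1 with $W=\rho$ and Theorem 3.1 together prove Theorem 0.3.

\end{document}
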